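# Stable dissipative breathers of arbitrary shape in the nonlinear Schrödinger equation with a complex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse engineering for the nonlinear Schrödinger (NLS) equation with a complex potential is extended from stationary profiles to time-periodic attractors. We prove that every localized periodic pattern, with any prescribed period, is arbitrarily close to the envelope of an exponentially stable breather. The potential is smooth and independent of time. The nonlinearity is a weak homogeneous Kerr term of either sign, and no nonlinear loss is needed. A single potential can support any finite number of prescribed patterns with a common period as coexisting attractors.

## I. Introduction

Waves in nonlinear media with gain and loss can settle on attractors whose form is selected by the medium. Complex potentials therefore offer a way of shaping light in active waveguides and matter waves in open condensates [1]. The natural inverse question is which patterns a static medium can be made to produce.

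Abdullaev, Konotop, Salerno and Yulin [2] treated this question for stationary waves. They prescribed an amplitude $A(x)$ and computed complex linear and nonlinear potentials that support it exactly. Stability was examined numerically, case by case, and breathers were found by simulation in an additional parabolic trap. Related constructions give stationary states in real potentials [3] and constant-intensity waves in complex ones [4]. Salerno [5] recently extended the approach to damped motion in a trap. In the nonlinear regime his static potentials gave metastable states, which he stabilized by modulating the nonlinearity in time.

Zezyulin, Kartashov and Konotop [6] observed numerically that linear gain and loss with a Kerr nonlinearity can sustain stable solitons and breathers. Periodic orbits and their Floquet multipliers have since been computed in a $\mathcal{PT}$-symmetric trap [7] and in a reduced variational model [8]. Rigorous existence results are available for stationary states with pumping and nonlinear damping [9]. In these works the shape and period of a breather are outcomes of a computation. We know of no earlier result that allows them to be prescribed.

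The aim of this paper is to prescribe the whole space-time profile of a breather, to any accuracy, and to prove its nonlinear stability. Only the linear potential is designed.

Several ingredients have precedents. Creating many neutral modes and then choosing their nonlinear couplings is the realization method of Poláčik and Vakulenko for parabolic equations [10]. Completing half of a Jacobi matrix to obtain a given spectrum is Hochstadt's problem [11]. Point gain in a lossy medium appears in [12], and separated complex wells were used to place eigenvalues in [13]. Trading a linear potential for an inhomogeneous nonlinearity is familiar from similarity transformations [14]. The new step is to control the eigenfunctions, their nonlinear couplings and the entire unstable spectrum simultaneously.

Section II states the result and reduces it to a linear design problem. That problem is solved for a lattice in Section III and transferred to the line in Section IV. Section V fixes the nonlinear couplings. Section VI constructs the breathers and proves their stability, and Section VII summarizes.

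## II. The model and the method

We study the model of [2] with a homogeneous nonlinearity,
$$
i\psi_t=-\tfrac12\psi_{xx}+U(x)\psi+\varepsilon\sigma|\psi|^2\psi ,\qquad x\in\mathbb R. \tag{1}
$$
Here $\varepsilon>0$ and $\sigma=\pm1$. The proof applies unchanged to any complex $\sigma\ne0$.

A *breather* is a time-periodic solution $\psi_*\in C(\mathbb R;H^1)$ that is not of the form $e^{-i\omega t}\phi(x)$. It is *exponentially stable* if there are $C,\beta>0$ such that every solution starting close enough to $\psi_*(0)$ in $H^1$ exists for all $t\ge0$ and satisfies
$$
\|\psi(t)-e^{i\vartheta}\psi_*(t+t_0)\|_{H^1}\le Ce^{-\beta t}\|\psi(0)-\psi_*(0)\|_{H^1} \tag{2}
$$
for some real $\vartheta,t_0$.

**Theorem.** *Let $T,\delta>0$, and let $\Psi_1,\dots,\Psi_p$ be continuous $T$-periodic maps from $\mathbb R$ to $L^2(\mathbb R)$. There are $K,\varepsilon_0>0$ and $\Omega_\nu\in(2\pi/T)\mathbb Z$ with the following property. For every $0<\varepsilon<\varepsilon_0$ there is a smooth complex potential $U$, constant outside a bounded interval, for which Eq. (1) has exponentially stable $T$-periodic breathers $\psi_1,\dots,\psi_p$ satisfying*
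$$
\sup_t\big\|\psi_\nu(t)-e^{i(Kx-\Omega_\nu t)}\Psi_\nu(t)\big\|_{L^2}<\delta,\qquad \nu=1,\dots,p. \tag{3}
$$

Three remarks clarify the statement.

- Taking $\Psi$ to be the square root of a density shows that the densities $|\psi|^2$ of stable breathers are dense among all nonnegative continuous $T$-periodic maps into $L^1$.
- The function $\sqrt\varepsilon\,\psi_\nu$ solves (1) with nonlinear coefficient exactly $\sigma$. A fixed Kerr medium thus reproduces every pattern up to a constant factor.
- One cannot take $\delta=0$ in general. For example, a solution that vanishes at one instant vanishes identically.

Rescaling $x,t,U$ and $\varepsilon$, we take $T=2\pi$ and replace $-\frac12\psi_{xx}$ by $-\psi_{xx}$. Suppose that $H=-\partial_x^2+U_0$ has eigenfunctions $\phi_1,\dots,\phi_N$ with simple eigenvalues $1,\dots,N$. For $\psi\approx\sum a_j\phi_je^{-ijt}$, the nonlinearity contributes on average $\varepsilon c_j(a)$ to $\dot a_j$, where
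$$
c_j(a)=-\frac{i\sigma}{\rho_j}\sum_{k+l-m=j}I_{jklm}\,a_ka_l\bar a_m,\qquad
\rho_j=\int\phi_j^2,\qquad I_{jklm}=\int\phi_j\phi_k\phi_l\bar\phi_m . \tag{4}
$$
Call a map $\mathbb C^N\to\mathbb C^N$ *resonant cubic* if its $j$th component is a linear combination of the monomials $a_ka_l\bar a_m$ with $k+l-m=j$.

**Proposition.** *Let $f_1,\dots,f_N\in L^2$, let $c^*$ be resonant cubic, and let $\delta'>0$. There are $K>0$ and a smooth $U_0$, equal to a constant with negative imaginary part outside a bounded interval, such that:*

*(a) the eigenvalues of $H$ in $\operatorname{Im}\lambda\ge0$ are exactly $1,\dots,N$, and they are algebraically simple;*

*(b) suitably normalized eigenfunctions satisfy $\|\phi_j-e^{iKx}f_j\|_{L^2}<\delta'$;*

*(c) with this normalization, the coefficients of $c$ are within $\delta'$ of those of $c^*$.*

The proof occupies Sections III–V. After each approximation we restore the exact eigenvalues by the following consequence of the inverse function theorem, which we call *retuning*. If a holomorphic map into $\mathbb C^N$ vanishes at a point and has rank $N$ there, then every holomorphic map sufficiently close to it on a fixed neighborhood vanishes, with rank $N$, at a nearby point.

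## III. Case of a complex lattice

A *chain* of length $n$ is a symmetric tridiagonal matrix $J$ with diagonal entries $\alpha_s\in\mathbb C$ and hoppings $\tau_s\in\mathbb C\setminus\{0\}$. Define $u_s(\lambda)$ by $u_0=0$, $u_1=1$ and
$$
\tau_su_{s+1}=(\lambda-\alpha_s)u_s-\tau_{s-1}u_{s-1}. \tag{5}
$$
Then $u_{s+1}=P_s/(\tau_1\cdots\tau_s)$, where $P_s$ is the monic characteristic polynomial of the first $s$ sites. Consecutive polynomials $P_s$ are coprime. The future envelope is
$$
z_s(\lambda)=u_s(\lambda)\prod_{b<s}\frac{|\tau_b|}{\tau_b}=P_{s-1}(\lambda)\prod_{b<s}\frac{|\tau_b|}{\tau_b^2}. \tag{6}
$$

**Lemma.** *Given a finite ordered list of vectors in $\mathbb C^N$ and any accuracy, there is a chain such that:*

*(i) the vectors $(z_s(1),\dots,z_s(N))$ approximate the list, in order, at some increasing sequence of sites;*

*(ii) $P_n$ has simple zeros at $1,\dots,N$, and its other zeros lie in $\operatorname{Im}\lambda<0$;*

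*(iii) the map $\alpha\mapsto(P_n(1),\dots,P_n(N))$ has rank $N$.*

*Proof.* Continuing a chain of length $s\ge N$ by $s$ more sites gives
$$
P_{2s}=FP_s-GP_{s-1}. \tag{7}
$$
Here $F$ is the characteristic polynomial of the added block, and $G$ is $\tau_s^2$ times that of the block without its first site.

By coprimality, every monic $P$ of degree $2s$ has a unique representation (7) with $F$ monic of degree $s$ and $\deg G<s$. The pair $(F,G)$ comes from a block exactly when the degrees in Euclid's algorithm are $s,s-1,\dots,0$. The quotients and leading coefficients then give the new diagonal entries and squared hoppings. This condition is the nonvanishing of finitely many rational functions of the original chain and of $P$.

Let $P$ range over either of two affine spaces: all monic polynomials of degree $2s$, or those vanishing at $1,\dots,N$. Each contains the characteristic polynomial of a chain, because any finite set of distinct real numbers is the spectrum of a real Jacobi matrix [15]. The rational functions are therefore not identically zero. In both cases the continuation exists for a dense set of pairs (original chain, $P$).

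Start with any chain of length $s\ge N$. To add a target vector $y$, choose $P$ with $P(j)=y_j$. After an arbitrarily small change of $P$ and of the existing chain, continue to length $2s$. Append one more site, choosing $\tau_{2s}$ so that the last product in (6) equals $1$ at that site. Then $z_{2s+1}(j)$ is as close to $y_j$ as we wish, and earlier approximations are preserved.

Treat the whole list in this way, followed by the $N$ coordinate unit vectors. Finally continue once more in the second affine space, with $P$ close to $(\lambda+i)^{2s-N}\prod_j(\lambda-j)$. This proves (i) and (ii).

The adjugate of $j-J$ is a nonzero multiple of $u(j)u(j)^{\mathsf T}$. Hence $\partial P_n(j)/\partial\alpha_s$ equals $u_s(j)^2$ times a nonzero factor independent of $s$. The sites carrying the unit vectors give a nonzero $N\times N$ minor, proving (iii). ∎

Approximate the $f_j$ by step functions on a common partition of $[-L,L]$ into equal cells. Apply the lemma to their vectors of values, listed from left to right. We call the corresponding sites *visible* and all others *hidden*.

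For the next section the hoppings must have the form
$$
\tau_s=-2(\eta-i)^2e^{-(\eta-i)\theta_s},\qquad \theta_s\in\mathbb R,\quad 0<\eta<1. \tag{8}
$$
Choose $\theta_s\equiv\arg\tau_s\pmod{2\pi}$ with $1\le2e^{-\eta\theta_s}/|\tau_s|<e^{2\pi\eta}$. The right side of (8) then tends to the original hopping as $\eta\to0$. Fix a small $\eta$, replace the hoppings by (8), and retune $\alpha$. The lemma remains valid with $z_s=u_se^{-i(\theta_1+\dots+\theta_{s-1})}$.

## IV. Case of linear complex potentials

For a large integer $r$ put
$$
K=e^{\pi\eta r},\qquad Q=K(\eta-i),\qquad d_s=\frac{\theta_s+2\pi r}{K}.
$$
Then
$$
e^{-Qd_s}=-\frac{\tau_s}{2Q^2},\qquad d_s=O\!\left(\frac{\log K}{K}\right),\qquad \gamma:=-\operatorname{Im}Q^2=2\eta K^2 . \tag{9}
$$

Site $s$ occupies $[x_s,x_s+\ell_s]$, and $x_{s+1}=x_s+\ell_s+d_s$. Hidden sites have $\ell_s=0$. For visible sites, $\ell_s$ is the multiple of $2\pi/K$ nearest to the cell length. Let $x_1$ be the multiple of $2\pi/K$ nearest to $-L$, and write $x_*=x_n+\ell_n$. As $K\to\infty$, the visible sites converge to the cells.

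Take the potential equal to $-K^2$ inside the sites and to $Q^2$ elsewhere. Add point potentials of strength $iK-Q+\alpha_s/Q$ at $x_s$ and $-iK-Q$ at $x_s+\ell_s$. A point potential makes $\phi'$ jump by its strength times $\phi$. Physically, each site is a point source in an absorbing medium, and a visible source feeds a lossless channel.

For $\operatorname{Im}\lambda>-\gamma$ let $\kappa=\sqrt{Q^2-\lambda}$, with $-\pi/2<\arg\kappa<0$. Let $\phi(x,\lambda)$ be the solution of the eigenvalue equation equal to $e^{\kappa(x-x_1)}$ on the far left. Let $\mathcal D(\lambda)$ be its coefficient of $e^{\kappa(x-x_*)}$ on the far right. The eigenvalues are the zeros of the holomorphic function $\mathcal D$, with their algebraic multiplicities. At a zero, $\mathcal D'$ is a nonzero multiple of $\int\phi^2$, by the usual Wronskian identity.

Just outside a site write $\phi=Ae^{\kappa y}+Be^{-\kappa y}$, with $y$ measured from the relevant endpoint. The term $\alpha_s/Q$ acts by
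$$
(A,B)\mapsto(A,B)+\frac{\alpha_s(A+B)}{2Q\kappa}\,(1,-1). \tag{10}
$$
Direct matching shows that the rest of the site acts by
$$
M=\frac1\kappa\begin{pmatrix}(\kappa-Q)(C+\kappa S)&-QC+iK\kappa S\\ QC+iK\kappa S&(\kappa+Q)(C-\kappa S)\end{pmatrix}, \tag{11}
$$
where $q^2=-K^2-\lambda$, $C=\cosh q\ell_s$ and $S=q^{-1}\sinh q\ell_s$. The following gap multiplies $A$ and $B$ by $e^{\kappa d_s}$ and $e^{-\kappa d_s}$. All estimates below are uniform for $\alpha$ in a bounded set.

**Bounded $\lambda$.** As $K\to\infty$ we have $\kappa=Q+O(1/K)$ and $q=iK+O(1/K)$. Since $K\ell_s\in2\pi\mathbb Z$, it follows that $C\to1$ and $KS\to0$. Therefore
$$
2Q^2M_{11}\to-\lambda,\qquad M_{12}\to-1,\qquad M_{21}\to1,\qquad M_{22}\to2 .
$$
Induction using (5), (9) and (10) shows that the amplitudes entering site $s$ satisfy $A_s\to u_s$ and $2Q^2B_s\to-\tau_{s-1}u_{s-1}$. At the last site we obtain
$$
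-2Q^2\tau_1\cdots\tau_{n-1}\,\mathcal D(\lambda)\to P_n(\lambda), \tag{12}
$$
uniformly for bounded $\lambda$.

**Large $\lambda$.** We claim that, for some $R$ and all large $K$, there are no zeros with $\operatorname{Im}\lambda\ge0$ and $|\lambda|\ge R$. In what follows $\lesssim$ hides constants independent of $K,\lambda,R$. Note that $K\lesssim|\kappa|$ and $|\kappa|^2\le|\lambda|+2K^2$.

We first show that
$$
|C|+|\kappa S|\lesssim|C+\kappa S|. \tag{13}
$$
With $f(y)=q^{-1}\sinh qy$, integration by parts gives $C\bar S=\int_0^{\ell_s}(|f'|^2+q^2|f|^2)\,dy$. So $C\bar S$ is zero or has argument in $[\arg q^2,0]\subset[-\pi,0]$. If $\operatorname{Re}q^2\ge0$, the angle between $C$ and $\kappa S$ is at most $\pi/2$. If $\operatorname{Re}q^2<0$, then $\kappa^2=q^2+K^2(\eta^2-2i\eta)$ has argument at most $-\pi/4$, and that angle is at most $7\pi/8$. This proves (13).

Set
$$
Y=\frac{K|\kappa|}{|\lambda|},\qquad Z=\frac{|\kappa|^2}{|\lambda|},\qquad E=\max_s|e^{-2\kappa d_s}|.
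$$
Since $\kappa-Q=-\lambda/(\kappa+Q)$, Eqs. (11) and (13) give $M_{11}\ne0$ and
$$
|M_{12}/M_{11}|+|M_{21}/M_{11}|\lesssim Y,\qquad |M_{22}/M_{11}|\lesssim Z,\qquad Y\lesssim Z. \tag{14}
$$
We also have, uniformly in $\lambda$ as $K\to\infty$,
$$
ZE\lesssim1,\qquad Y^2E\lesssim R^{-2}+o(1). \tag{15}
$$

To see this, first let $|\lambda|\le K^2/\log K$. Then $|\kappa-Q|d_s\lesssim1$, so $E\lesssim K^{-4}$, while $Y,Z\lesssim K^2/|\lambda|$. This gives (15) in that range.

For larger $|\lambda|$ put $v=|\kappa|/K$. Then $Z\lesssim\log K$ and $Y=Z/v$. Also $\operatorname{Re}\kappa\ge\eta K^2/|\kappa|$ and $\eta Kd_s\ge\log K$, so $E\le K^{-2/v}$. If $v\le2$, both quantities in (15) tend to zero. If $v\ge2$, then $Z\le2$ and $Y^2E\le4v^{-2}K^{-2/v}\lesssim(\log K)^{-2}$. Thus (15) holds throughout.

Now follow the ratio $w=B/A$, which is initially zero. Suppose that $A\ne0$ and $|w|\lesssim YE$ on entering a site. Then $w$ is bounded, so (10) keeps $A$ nonzero and gives $|w|\lesssim YE+1/(K|\kappa|)$. By (15),
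$$
Y|w|\lesssim R^{-1}+o(1),\qquad Z|w|\lesssim Y .
$$
For large $R$ and $K$, Eq. (14) shows that $M$ keeps $A$ nonzero and produces a ratio of size $O(Y)$. The gap restores $|w|\lesssim YE$. The number of sites is fixed, so $\mathcal D(\lambda)\ne0$, as claimed.

**Eigenfunctions.** By (12), we can retune $\alpha$ by $o(1)$ so that $\mathcal D(1)=\dots=\mathcal D(N)=0$. Hurwitz's theorem and the preceding claim show that these zeros are simple and are the only ones in $\operatorname{Im}\lambda\ge0$.

Put $\phi_j=\phi(\cdot,j)$. At a visible site, $\phi_j(x_s)=u_s(j)+o(1)$ and $\phi_j'(x_s+0)=iKu_s(j)+o(K)$. Since $e^{iKx_s}=e^{i(\theta_1+\dots+\theta_{s-1})}$, we have uniformly on that site
$$
\phi_j(x)=u_s(j)e^{iK(x-x_s)}+o(1)=z_s(j)e^{iKx}+o(1).
$$
In each gap and tail, $\phi_j$ is a sum of at most two exponentials. They have bounded values at the adjacent sites and decay away from them at rate $\eta K+o(1)$. These regions contribute $O(K^{-1/2})$ to the $L^2$ norm. Thus (a) and (b) hold for this singular potential when $K$ is large.

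## V. Design of the nonlinear couplings

For $x>x_*$, the mode $\phi_j$ is a nonzero multiple of $e^{-\kappa_jx}$, where $\kappa_j=\sqrt{Q^2-j}$. Let $X(x)$ be the vector of all products $\phi_j\phi_k\phi_l\bar\phi_m(x)$ with $j\le k\le l$. Its components have exponents
$$
\kappa_j+\kappa_k+\kappa_l+\bar\kappa_m ,
$$
whose imaginary parts are $-2K+o(1)<0$.

These exponents are distinct for large $K$. Indeed,
$$
\kappa_j=Q-\frac j{2Q}-\frac{j^2}{8Q^3}-\frac{j^3}{16Q^5}-\cdots .
$$
If two exponents agreed for arbitrarily large $K$, their convergent expansions in $1/K$ would coincide. The numbers $1/Q$ and $1/\bar Q$ are independent over $\mathbb R$, so the first correction determines $m$ and $j+k+l$. The next two determine the sums of squares and cubes of $j,k,l$, and hence the triple. We now fix such a $K$, large enough also for Section IV.

Put $x_0=x_*+1$. We claim that *every* complex vector is a finite nonnegative combination of vectors $X(x)$ with $x>x_0$. Otherwise the convex cone they generate lies in a closed half-space, and some nonzero real linear functional is nonnegative on all these $X(x)$. Divide this inequality by the slowest real exponential present. We obtain a real trigonometric sum, with distinct positive frequencies, whose lower limit at $+\infty$ is nonnegative. Such a sum is bounded, has mean zero and has positive mean square. This is a contradiction.

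Different monomials in (4) involve different components of $\int X$, because the unordered triple and $m$ determine $j=(j+k+l-m)/2$. Also $\rho_j\ne0$. Hence there are distinct points $\xi_b>x_0$ and weights $W_b>0$ such that replacing $\int X$ by
$$
\int X+\sum_bW_bX(\xi_b) \tag{16}
$$
turns $c$ into $c^*$ exactly.

These weights can be produced by a real linear potential. Take $0\le\zeta\in C_c^\infty$ with $\int\zeta^4=1$, and set
$$
\chi_h(x)=1+\sum_b\left(\frac{W_b}{h}\right)^{1/4}\zeta\!\left(\frac{x-\xi_b}{h}\right).
$$
As $h\to0$,
$$
\|\chi_h-1\|_{L^2}\to0,\qquad \|\chi_h^{\pm2}-1\|_{L^1}\to0,\qquad \int(\chi_h^4-1)f\to\sum_bW_bf(\xi_b) \tag{17}
$$
for every continuous $f$. Let $U_h$ be the potential of Section IV, mollified on the scale $h$, plus $\chi_h''/\chi_h$. It is smooth and equals $Q^2$ outside a fixed interval.

On $x\le x_0$, let $G_h(x)=\int_{x_1-1}^xU_h$. The pair $(\phi,\phi'-G_h\phi)$ solves a first-order linear system with coefficients $1$, $\pm G_h$ and $-\lambda-G_h^2$. These converge in $L^1_{\rm loc}$ to the coefficients for the singular potential. On $x\ge x_0$, the substitution $\phi=\chi_hf$ gives
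$$
(\chi_h^2f')'=\kappa^2\chi_h^2f . \tag{18}
$$
By (17), the system for $(f,\chi_h^2f')$ also has coefficients converging in $L^1_{\rm loc}$, to those with $\chi_h=1$. Gronwall's inequality gives locally uniform convergence of $\phi/\chi_h$ to the solution of Section IV. It also gives $\mathcal D_h\to\mathcal D$ locally uniformly in $(\lambda,\alpha)$.

No unstable eigenvalue can enter from infinity. On $x\le x_0$ the function $g=e^{-\kappa(x-x_1)}\phi$ solves
$$
g(x)=1+\int_{-\infty}^x\frac{1-e^{-2\kappa(x-y)}}{2\kappa}\,\big(U_h(y)-Q^2\big)g(y)\,dy .
$$
The $L^1$ norm of $U_h-Q^2$ on this half-line is bounded in $h$. Hence $\phi'(x_0)/(\kappa\phi(x_0))=1+O(1/|\kappa|)$, uniformly in $h$. For an eigenfunction, however, (18) gives
$$
-\frac{\phi'(x_0)\bar\phi(x_0)}{\kappa}=\int_{x_0}^\infty\chi_h^2\left(\frac{|f'|^2}{\kappa}+\kappa|f|^2\right)dx,
$$
whose real part is positive. The two statements are incompatible for $|\lambda|$ above a bound independent of $h$.

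Retuning and Hurwitz's theorem now give (a) for small $h$. Outside a fixed interval the eigenfunctions are decaying exponentials with convergent coefficients. By (17), they converge in $L^2$ to those of Section IV, while their quartic integrals converge to (16). Taking $U_0=U_h$ with $h$ small proves the Proposition. ∎

## VI. Dissipative breathers

**The amplitude equations.** By Fejér's theorem, each $\Psi_\nu$ is a uniform limit of trigonometric polynomials in $t$. We can therefore choose integers $\Omega_\nu$, functions $f_j\in L^2$, and a partition of $\{1,\dots,N\}$ into blocks $\Lambda_\nu$ of at least two consecutive integers, such that
$$
\sup_t\Big\|e^{-i\Omega_\nu t}\Psi_\nu(t)-\sum_{j\in\Lambda_\nu}f_je^{-ijt}\Big\|_{L^2}<\frac\delta3 . \tag{19}
$$
Write $\Sigma_\nu=\sum_{\nu'\ne\nu}|a_{\min\Lambda_{\nu'}}|^2$. For $j\in\Lambda_\nu$ define
$$
(\mu_j^*,\,c_j^*)=
\begin{cases}
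\big(1,\ -|a_j|^2a_j-2\Sigma_\nu a_j\big)&\text{for the first two }j\text{ in }\Lambda_\nu,\\
\big(-1,\ a_{j-1}^2\bar a_{j-2}-2\Sigma_\nu a_j\big)&\text{otherwise.}
\end{cases} \tag{20}
$$
The map $c^*$ is resonant cubic. The first two modes of a block saturate, the others lock to them by four-wave mixing, and different blocks suppress one another.

The indicator vector $e^\nu$ of $\Lambda_\nu$ is an equilibrium of $\dot a_j=\mu_j^*a_j+c_j^*(a)$. The real Jacobian there is block triangular. Each of the first two modes of $\Lambda_\nu$ contributes the eigenvalues $0$ and $-2$. All other eigenvalues are $-1$ or $-3$.

For a resonant cubic $c$ near $c^*$, consider the equations
$$
\mu_ja_j^\nu+c_j(a^\nu)=0\quad\text{for all }j,\nu,\qquad\text{with } a_j^\nu=1\text{ for }j\in\Lambda_\nu . \tag{21}
$$
The unknowns are $\mu\in\mathbb C^N$ and the components $a_j^\nu$ with $j\notin\Lambda_\nu$. At $c=c^*$, $\mu=\mu^*$, $a^\nu=e^\nu$, the derivative with respect to these unknowns is diagonal, with entries $1,-1,-3$. So (21) has a nearby nondegenerate solution.

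Apply the Proposition with $\delta'$ small enough that this solution exists and
$$
\sum_j\|a_j^\nu\phi_j-e_j^\nu e^{iKx}f_j\|_{L^2}<\delta/3 . \tag{22}
$$
We also require that the real Jacobian $\mathcal J_\nu$ of $a\mapsto(\mu_ja_j+c_j(a))_j$ at $a^\nu$ have $2N-2$ eigenvalues with real part below $-1/2$.

**Decay of the remaining modes.** The spectral projection of $H$ onto the $N$ modes is
$$
\Pi\psi=\sum_ja_j(\psi)\phi_j,\qquad a_j(\psi)=\rho_j^{-1}\int\phi_j\psi .
$$
Let $V=U_0-Q^2$, and let $\mathbf 1_V$ be the indicator of its support. For $\operatorname{Im}\lambda\ge0$, the resolvent $R_0=(-\partial_x^2+Q^2-\lambda)^{-1}$ has norm at most $1/\gamma$ and kernel $e^{-\kappa|x-y|}/(2\kappa)$. Thus $\|\mathbf 1_VR_0V\|\to0$ as $|\lambda|\to\infty$, and
$$
(H-\lambda)^{-1}=R_0-R_0V(1+\mathbf 1_VR_0V)^{-1}\mathbf 1_VR_0
$$
is uniformly bounded for large $|\lambda|$ in this half-plane. The essential spectrum lies on $\operatorname{Im}\lambda=-\gamma$. By (a), the resolvent restricted to $\ker\Pi$ is therefore bounded on all of $\operatorname{Im}\lambda\ge0$.

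The Gearhart–Prüss theorem [16] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in the open right half-plane. Hence $e^{-iHt}(1-\Pi)$ decays exponentially in $L^2$. It also does so in $H^1$ and $H^3$, by commutation with powers of $H$ and interpolation.

**Existence.** The functions $\phi_j^2$ are linearly independent, as their tails show. We can thus choose $v_\mu\in C_c^\infty$, linear in $\mu$, with $-i\rho_j^{-1}\int v_\mu\phi_j^2=\mu_j$. Set
$$
U=U_0+\varepsilon v_\mu ,
$$
and let $\Phi$ be the time-$2\pi$ map of the NLS equation. The spaces $H^1$ and $H^3$ are algebras. In either of them, viewed as a real space, Duhamel's formula shows that $\Phi$ is smooth in $(\varepsilon,\mu,\psi)$ on bounded sets for small $|\varepsilon|$. It also gives
$$
a_j(\Phi\psi)-a_j(\psi)=2\pi\varepsilon\,\mathcal G_j,\qquad
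\mathcal G_j=\frac{1}{2\pi i}\int_0^{2\pi}e^{ijt}a_j\big(v_\mu\psi(t)+\sigma|\psi(t)|^2\psi(t)\big)\,dt . \tag{23}
$$
The function $\mathcal G$ is smooth. At $\varepsilon=0$ and $\psi=\sum a_j\phi_j$, it equals $\mu_ja_j+c_j(a)$.

We seek $\mu$ and initial data $\psi_\nu(0)\in H^3$, with $a_j(\psi_\nu(0))=1$ for $j\in\Lambda_\nu$, each solving
$$
\mathcal G=0,\qquad(1-\Pi)(\Phi\psi-\psi)=0 .
$$
At $\varepsilon=0$ the second equation is $(e^{-2\pi iH}-1)(1-\Pi)\psi=0$, and this operator is invertible on $\ker\Pi$. The first equation then reduces to (21). The full derivative is block triangular and invertible, so the implicit function theorem gives solutions depending smoothly on $\varepsilon$.

These are fixed points of $\Phi$, all for the same potential. They generate $2\pi$-periodic solutions
$$
\psi_\nu(t)=\sum_ja_j^\nu\phi_je^{-ijt}+O(\varepsilon)\quad\text{in }H^3 .
$$
Together with (19) and (22), this proves (3).

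**Stability.** Split $H^1=\operatorname{ran}\Pi\oplus\ker\Pi$. By (23),
$$
D\Phi(\psi_\nu(0))=\begin{pmatrix}1+2\pi\varepsilon\mathcal J_\nu+O(\varepsilon^2)&O(\varepsilon)\\O(\varepsilon)&e^{-2\pi iH}+O(\varepsilon)\end{pmatrix}.
$$
The part of the spectrum arising from the lower block stays strictly inside the unit disk. The complementary invariant subspace is a graph of slope $O(\varepsilon)$ over $\operatorname{ran}\Pi$. On it $D\Phi$ is represented by $1+2\pi\varepsilon\mathcal J_\nu+O(\varepsilon^2)$. For small $\varepsilon>0$, the whole spectrum therefore lies in a disk of radius less than $1$, apart from at most two eigenvalues counted with algebraic multiplicity.

The $C^1$ surface $\Gamma(\vartheta,t_0)=e^{i\vartheta}\psi_\nu(t_0)$ in $H^1$ consists of fixed points of $\Phi$. Its tangent vectors at the origin have coordinates $i$ and $-ij+O(\varepsilon)$ for $j\in\Lambda_\nu$. They are independent over $\mathbb R$, because the block contains at least two modes. So $\psi_\nu$ is not stationary, and the two remaining eigenvalues equal $1$, with these tangent vectors as eigenvectors.

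Let $\mathcal L$ be the restriction of $D\Phi$ to its stable subspace, and choose an equivalent norm with $\|\mathcal L\|<1$. Points near $\psi_\nu(0)$ can be written uniquely as $\Gamma(y)+w$, with $y\in\mathbb R^2$ small and $w$ in that subspace. In these coordinates $\Phi$ is $C^1$ and fixes every $(y,0)$. Hence, as $(y,w)\to0$,
$$
\Phi(y,w)=\big(y+O(\|w\|),\ \mathcal Lw+o(\|w\|)\big).
$$
For small initial $(y,w)$, the component $w$ decreases geometrically and the increments of $y$ are summable. The iterates remain in the chart and converge geometrically to a point of $\Gamma$. Lipschitz dependence of the flow over one period gives (2). The Theorem is proved. ∎

If some $\Psi_\nu$ is independent of time, one may instead use a block with a single mode, governed by the first line of (20). The multiplier $1$ is then simple, so $\partial_t\psi_\nu(0)$ is a real multiple of $i\psi_\nu(0)$. This yields an exponentially stable stationary soliton with approximately the prescribed envelope, with no restriction on the zeros of $\Psi_\nu$.

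## VII. Conclusions

A static linear complex potential and a homogeneous Kerr nonlinearity suffice to produce any localized periodic pattern, to any accuracy, as the envelope of an exponentially stable breather. The period is prescribed exactly, and finitely many patterns can coexist in one medium. Inverse engineering therefore extends from stationary waves to limit cycles, with stability guaranteed by the construction.

The construction has limits. The admissible nonlinearity depends on the patterns and the accuracy, the potential acquires large values and fine structure as the accuracy increases, and the stability is local. We make no claim about the particular trapped breather simulated in [2]. Prescribing the amplitude and the Kerr coefficient independently remains open.
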